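\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\begin{document}
\title{A sharp wavenumber threshold for cosine perturbations in the semiclassical limit of the focusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee \& Lyng observed numerically that a vanishing cosine perturbation of Gaussian data disrupts the semiclassical limit of the focusing nonlinear Schr\"odinger (NLS) equation. We prove this for all small fixed times, and we find the threshold at which the effect disappears. Let $A$ be a positive, decaying, analytic profile, and add $\delta\,b(x)\cos(kx/\eps)$ to it, with $\delta\le\eps$. If $0<k<2\max A$ and $\delta$ is not exponentially small, the perturbed density fails to approach the unperturbed one, even weakly, at every small positive time. If $k>2\max A$, the two densities stay within $O(\eps)$ in $L^2$ on a time interval independent of $\eps$. The perturbation of Lee \& Lyng has $k=1/0.54$, just below the threshold $2$.
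\end{abstract}
\maketitle

\section{Introduction}
\subsection{The focusing NLS equation and its unstable band}
Our subject is the limit $\eps\downarrow0$ in the problem
\begin{equation}\label{nls}
i\eps\psi_t+\frac{\eps^2}{2}\psi_{xx}+|\psi|^2\psi=0,\qquad \psi(x,0)=\psi_0(x),\qquad x\in\RR .
\end{equation}
We compare the solution $\psi$ with data $A$ and the solution $\psi^\eps$ with data
\begin{equation}\label{data}
\psi_0^\eps=A+p^\eps,\qquad p^\eps(x)=\delta\,b(x)\cos(kx/\eps),\qquad 0<\delta=\delta(\eps)\le\eps .
\end{equation}
Here $k>0$ is fixed. The functions $A$ and $b$ are holomorphic and $O(e^{-c|x|})$ in a strip about $\RR$. On $\RR$, $A$ is positive, and $b$ is real and not identically zero. Both solutions are global and remain in the Schwartz class. We write $\rho=|\psi|^2$, $\rho^\eps=|\psi^\eps|^2$ and $A_{\max}=\max A$.

On a constant background $A$, the linearized equation amplifies $\cos(kx/\eps)$ exponentially exactly when $0<k<2A$, at a rate of order $1/\eps$. This suggests a threshold at $k=2A_{\max}$, but it decides neither case at a fixed time $t>0$. Below the threshold, nonlinear recurrence can bring the solution back near the background \cite{GS}, so early growth need not leave a trace in the limit. Above it, any leakage into the unstable band that is not exponentially small could be amplified to order one.

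\subsection{Analyticity \& sensitivity}
For analytic data, the solution of \eqref{nls} keeps its amplitude-phase form for a time independent of $\eps$; see G\'erard \cite{Ge}, Thomann \cite{Th} and Carles \& Gallo \cite{CG}. These results need uniform analytic bounds. They do not cover \eqref{data}, since $\cos(kx/\eps)$ is exponentially large in every strip. The inverse-scattering approach of Kamvissis, McLaughlin, \& Miller \cite{KMM} starts from the semiclassical soliton ensemble, which is defined by WKB eigenvalues. Those eigenvalues were tested numerically by Kim, Lee, \& Lyng \cite{KLL} and justified by Fujii\'e, Hatzizisis, \& Kamvissis (see \cite{FHK}), for amplitudes independent of $\eps$.

On the side of instability, the constructions of M\'etivier \cite{Me}, Carles \cite{Ca} and Lu \& Texier \cite{LT} separate solutions of related problems at times that shrink to zero. Grinevich \& Santini \cite{GS} describe periodic perturbations of a constant background on time scales logarithmic in their size. For \eqref{nls}, the computations of Clarke \& Miller \cite{CM} show great sensitivity to the analytic properties of the data.

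The closest work is that of Lee \& Lyng \cite{LL}. Lee, Lyng, \& Vankova \cite{LLV} had found numerically that the Gaussian soliton ensemble has a density error $O(\eps)$, at $t=0$ and later. As a control, Lee \& Lyng took \eqref{data} with
\begin{equation}\label{LLdata}
A=b=e^{-x^2},\qquad \delta=0.3\eps,\qquad k=1/0.54 ,
\end{equation}
and saw no decay of the error. They asked which analytic perturbations are admissible. We answer this for the family \eqref{data}, at small times and for all $k\ne2A_{\max}$.

\begin{theorem}\label{thmU}
Let $0<k<2A_{\max}$, and let $\eps\downarrow0$ along a sequence on which $\eps\log\delta\to0$. There are $c,T_0>0$, depending only on $A$, $b$ and $k$, such that for every $t\in(0,T_0]$
\begin{align}
\liminf\ \frac1t\int_0^t\|\rho^\eps(\cdot,s)-\rho(\cdot,s)\|_{L^2}^2\,ds&\ge c\,t^{2/3},\label{Ua}\\
\liminf\ \int x^2\big(\rho^\eps(x,t)-\rho(x,t)\big)\,dx&\ge c\,t^{8/3}.\label{Ub}
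\end{align}
For each such $t$ there is also $\chi\in C_c^\infty(\RR)$ with $\liminf\int\chi\,(\rho^\eps-\rho)\,dx>0$. In particular,
\[
\liminf\|\rho^\eps(\cdot,t)-\rho(\cdot,t)\|_{L^2}>0 .
\]
\end{theorem}

\begin{theorem}\label{thmS}
Let $k>2A_{\max}$. There are $C,T_0>0$ such that, for all small $\eps$,
\[
\sup_{0\le t\le T_0}\|\rho^\eps(\cdot,t)-\rho(\cdot,t)\|_{L^2}\le C\eps .
\]
\end{theorem}

When $\delta$ is a fixed multiple of $\eps$, this rate is attained at $t=0$ and so is optimal. Call $p^\eps$ \emph{admissible} if, for some $T>0$, $\rho^\eps-\rho\to0$ in distributions at every $t\in[0,T]$.

\begin{corollary}\label{cor}
If $k\neq2A_{\max}$, then $p^\eps$ is admissible if and only if $k>2A_{\max}$ or $\limsup_{\eps\downarrow0}\eps\log\delta<0$.
\end{corollary}

Theorem \ref{thmU} applies to \eqref{LLdata}. By Theorem \ref{thmS}, replacing $0.54$ with any number in $(0,\frac12)$ restores the $O(\eps)$ rate.

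\subsection{Lax pair \& scattering data}
Let $\sigma_j$ be the Pauli matrices, and put
\[
Q[\phi]=\begin{pmatrix}0&\phi\\-\bar\phi&0\end{pmatrix},\qquad H[\phi]=\begin{pmatrix}0&\phi\\ \bar\phi&0\end{pmatrix},\qquad U[\phi]=-i\lambda\sigma_3+Q[\phi].
\]
Zakharov \& Shabat \cite{ZS} showed that \eqref{nls} is the compatibility condition for
\begin{equation}\label{lax}
\eps w_x=U[\psi]w,\qquad \eps w_t=\Big(\lambda U[\psi]+\frac i2|\psi|^2\sigma_3+\frac i2H[\eps\psi_x]\Big)w .
\end{equation}
Both matrices are traceless. Their Hermitian parts are, respectively,
\begin{equation}\label{herm}
(\im\lambda)\sigma_3\qquad\text{and}\qquad \im(\lambda^2)\sigma_3+i(\im\lambda)Q[\psi].
\end{equation}
For any $\kappa\ne-\lambda$, set $\beta=-i/(\lambda+\kappa)$ and $N[\phi]=\Id+\beta H[\phi]$. Multiplying out gives
\begin{equation}\label{frame}
U[\phi]N[\phi]=-i\kappa N[\phi]\sigma_3+\beta\,(|\phi|^2+\lambda^2-\kappa^2)\,\sigma_3 .
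\end{equation}
If $\phi$ is real and $\kappa^2=\lambda^2+\phi^2$, then $\det N=2\kappa/(\lambda+\kappa)$ and
\begin{equation}\label{frame2}
-N^{-1}N_x=-\tfrac12(\log\det N)_x\Id+\frac{i\lambda\phi_x}{2\kappa^2}\sigma_1 .
\end{equation}
In that case the off-diagonal entries of $N^{-1}Q[1]N$ are $\pm\lambda/\kappa$.

We use the following standard facts \cite{BC,FT}, valid for solutions whose $x$-derivatives of all orders are integrable. Let $\vartheta=(\lambda x+\lambda^2t)/\eps$. For $\im\lambda\ge0$, system \eqref{lax} has Jost solutions with $w_-e^{i\vartheta}\to e_1$ as $x\to-\infty$ and $w_+e^{-i\vartheta}\to e_2$ as $x\to+\infty$. They are continuous in $\lambda$ and holomorphic for $\im\lambda>0$, and $a(\lambda)=\det(w_-,w_+)$ is independent of $x$ and $t$. As $\lambda\to\infty$ with $\eps$ fixed,
\begin{equation}\label{large}
w_-e^{i\vartheta}=\Big(1+\frac1{2i\lambda\eps}\int_{-\infty}^x|\psi|^2+O(\lambda^{-2})\Big)e_1+O(\lambda^{-1})e_2 .
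\end{equation}
Where $a\ne0$, set $m=(w_-/a,\,w_+)e^{i\vartheta\sigma_3}$, and extend it by $m(\lambda)=\sigma_2\overline{m(\bar\lambda)}\sigma_2$. Then $\det m=1$, $m$ is bounded in $x$, and $m\to\Id$ as $x\to+\infty$ if $\lambda\notin\RR$. Also $m=\Id+m_1/\lambda+O(\lambda^{-2})$ with $\psi=2i(m_1)_{12}$. On $\RR$,
\begin{equation}\label{jump}
m_+=m_-v,\qquad v=\begin{pmatrix}1+|R|^2&\bar Re^{-2i\vartheta}\\ Re^{2i\vartheta}&1\end{pmatrix}.
\end{equation}
The reflection coefficient $R(\lambda)$ satisfies $|R|=\lim_{x\to+\infty}|w_{-,2}/w_{-,1}|$ and $1+|R|^2=|a|^{-2}$.

\begin{note}[Notation]
The positive constants $c,C$ are independent of $\eps$ and may change from line to line. The symbol $o(1)$ refers to $\eps\downarrow0$. We write $\langle x\rangle=1+|\re x|$ and $\|\cdot\|_2=\|\cdot\|_{L^2}$.
\end{note}

\section{The smooth solution \& a priori estimates}
\subsection{Analytic data}
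The first lemma is a version of the known analytic theory \cite{Ge,Th,CG}.

\begin{lemma}\label{wkb}
Let the data $\psi_0$, which may depend on $\eps$, be holomorphic in a fixed strip about $\RR$ and satisfy $|\psi_0-A|\le C\eps\langle x\rangle^{-2}$ there. On a time interval $[0,T_1]$ independent of $\eps$, the solution is $\alpha e^{iS/\eps}$ with $S$ real. The functions $\alpha$ and $S_x$ are uniformly bounded in each $W^{j,1}(\RR)$, and
\[
\|\alpha-A\|_{H^1}+\|S_x\|_{H^1}\le C(t+\eps),\qquad \big\||\alpha|^2-\rho\big\|_2\le C\eps .
\]
\end{lemma}

\begin{proof}
Following Grenier \cite{Gr}, solve
\[
u_t=(|\alpha|^2-\tfrac12u^2)_x,\qquad \alpha_t+u\alpha_x+\tfrac12u_x\alpha=\tfrac{i\eps}2\alpha_{xx},\qquad (u,\alpha)|_{t=0}=(0,\psi_0),
\]
and put $S=\int_0^t(|\alpha|^2-u^2/2)$. The norms $\|f\|_{(\ell)}=\|\langle\xi\rangle e^{\ell|\xi|}\hat f\|_2$ define a scale of Banach algebras closed under conjugation. The Schr\"odinger group acts isometrically on them, and $\|f_x\|_{(\ell')}\le(\ell-\ell')^{-1}\|f\|_{(\ell)}$. After this group is factored out, the abstract Cauchy--Kovalevskaya theorem \cite{Ni} applies uniformly in $\eps$. It gives a solution bounded in one of these norms, and the equations then give the first estimate. Its linear version, applied to the difference of the solutions with data $\psi_0$ and $A$, gives the second.

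The function $x\alpha$ solves the same linear equation as $\alpha$, with source $u\alpha-i\eps\alpha_x$. Energy estimates bound it in each $H^j$, so $\alpha$ is bounded in $W^{j,1}$. The equation for $u$ gives the same for $u=S_x$.
\end{proof}

In particular, the unperturbed solution satisfies
\begin{equation}\label{base}
\|\eps\psi_x\|_2+\|\rho-A^2\|_2\le C(t+\eps),\qquad |\psi|+|\eps\psi_x|\le C .
\end{equation}

\begin{note}[Exponentially small perturbations]
Let $f=\psi^\eps-\psi$ and $n(t)=\|f\|_2+\|\eps f_x\|_2$, so that $|f|\le\eps^{-1/2}n$. While $n\le\eps^{1/2}$, Duhamel's formula and \eqref{base} give $n(t)\le n(0)+C\eps^{-1}\int_0^tn$. Hence, if $\delta\le e^{-c/\eps}$, then $n$ stays exponentially small on a fixed time interval. Corollary \ref{cor} follows from this and the two theorems.
\end{note}

\subsection{Energy and variance}
Put
\[
K_1(t)=\|\eps\psi^\eps_x\|_2^2,\qquad K_2(t)=\|\rho^\eps-A^2\|_2^2,\qquad \bar K_j=\frac1T\int_0^TK_j\,dt .
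\]
Conservation of energy says that $K_1-\int(\rho^\eps)^2=-\int A^4+o(1)$. The virial identity is $\frac{d^2}{dt^2}\int x^2\rho^\eps=2K_1-\int(\rho^\eps)^2$. Since the data are real, we obtain
\begin{equation}\label{virial}
\int x^2\rho^\eps\,dx=\int x^2A^2dx-\frac{t^2}2\int A^4dx+\int_0^t(t-s)K_1(s)\,ds+o(1).
\end{equation}
The same formula holds for $\psi$. Energy conservation also gives $K_1-K_2=2\int A^2(\rho^\eps-A^2)+o(1)$. By the continuity equation, $|\frac d{dt}\int A^2\rho^\eps|\le CK_1^{1/2}$. Therefore
\begin{equation}\label{K12}
|\bar K_1-\bar K_2|\le CT\bar K_1^{1/2}+o(1)\le\tfrac12\bar K_1+CT^2+o(1).
\end{equation}
To pass from the variance to compactly supported test functions, we must exclude a small amount of very fast mass.

\begin{lemma}\label{tight}
For $0\le t\le1$ and $x_0\ge1$, we have $\int_{|x|>x_0}\rho^\eps\,dx\le Cx_0^{-5/2}$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $x>x_0$, with $x_0$ large. For the solution $\psi^\eps$ and a large number $\Lambda$, define
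\[
u=-\eps\log|w_-e^{i\vartheta}|,\qquad h(x,t)=\frac{4\Lambda}\pi\int_0^\pi u(x,t,\Lambda e^{i\theta})\sin\theta\,d\theta .
\]
Let $s=|w_{-,2}|^2/|w_-|^2$. On $|\lambda|=\Lambda$, \eqref{herm} gives $u_x=2s\im\lambda\ge0$ and
\[
|u_t|\le2\Lambda u_x+2(\im\lambda)|\psi^\eps|\sqrt s\le3\Lambda u_x+\rho^\eps/2 .
\]
Thus $h\ge0$, $h_x\ge0$ and $|h_t|\le3\Lambda(h_x+\rho^\eps)$.

The function $u$ is superharmonic in $\lambda$ and vanishes on $\RR$. In $\{|\lambda|>\Lambda,\ \im\lambda>0\}$ it dominates the bounded harmonic function with the same boundary values. Comparing first sine coefficients as $|\lambda|\to\infty$, and using \eqref{large}, we get $h\le\int_{-\infty}^x\rho^\eps$. So $y=\|\psi^\eps\|_2^2-h$ is bounded, is nonincreasing in $x$, and dominates $\int_x^\infty\rho^\eps$. Let
\[
Y(t)=\Lambda^{-1}\int e^{-|x-x_0|/\Lambda}\,y(x,t)\,dx .
\]
Integration by parts gives $Y'\le6Y$, and hence $\int_{x_0}^\infty\rho^\eps\le y(x_0,t)\le Y(t)\le e^6Y(0)$.

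At $t=0$ we use the usual large-$\lambda$ diagonalization \cite{FT}. Let $G=\exp\sum_{j=1}^4G_j\lambda^{-j}$. Choose the off-diagonal matrices $G_j\in\mathfrak{su}(2)$ successively so that
\[
G^{-1}U[\psi_0^\eps]G-\eps G^{-1}G_x=-i\Big(\lambda+\sum_{j=1}^3d_j\lambda^{-j}\Big)\sigma_3+O(\Lambda^{-4}e^{-c|x|}).
\]
The $d_j$ are real, and $d_1=|\psi_0^\eps|^2/2$. All coefficients are polynomials without constant term in the functions $(\eps\partial_x)^n\psi^\eps_0$, so the bound is uniform in $\eps$. For large $\Lambda$ the bracket has nonnegative imaginary part. Estimating the growth of $|G^{-1}w_-|$ therefore gives
\[
u(x,0,\Lambda e^{i\theta})\ge\sum_{j=1}^3\frac{\sin j\theta}{\Lambda^j}\int_{-\infty}^xd_j-C\Lambda^{-4}-C\Lambda^{-1}e^{-c|x|}.
\]
By orthogonality of the sines, $y(x,0)\le C\Lambda^{-3}+Ce^{-cx}$ for $x\ge0$. Taking $\Lambda=x_0^{5/6}$ gives $Y(0)\le Cx_0^{-5/2}$.
\end{proof}

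\section{Unstable wavenumbers}
In this section we assume the hypotheses of Theorem \ref{thmU}. The main step is a lower bound on the kinetic energy.

\begin{proposition}\label{key}
There is $c_0>0$ such that $\liminf\bar K_1\ge c_0^2T^{2/3}$ for every small $T>0$.
\end{proposition}

We prove it by transporting solutions of \eqref{lax} around a small rectangle in the $(x,t)$ plane. If $\bar K_1$ is small, three sides of the rectangle behave as they would for a plane wave. The bottom side contains a resonance with $p^\eps$. Analyticity in $\lambda$ makes these two facts incompatible.

\subsection{The resonance at $t=0$}
By analyticity there is a point $x_*$ at which $2A>k$, $A'\neq0$ and $b\ne0$. Near it define
\[
\eta(x)=\sqrt{A(x)^2-k^2/4},\qquad \kappa=\sqrt{\lambda^2+A(x)^2},\qquad \gamma=\im(\lambda\kappa).
\]
Here $\lambda$ lies in the disc $\Omega=\{|\lambda-i\eta(x_*)|\le4r_0\}$, and $\kappa$ is the root near $k/2$. Put $\lambda_0=i\eta(x_*)+r_0$. Fix $r_0$ small, and then fix a short closed interval $I$ centered at $x_*$. We may assume that $A'b\ne0$ and $|\eta(x)-\eta(x_*)|\le r_0$ on $I$, and that on $I\times\Omega$
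\[
\re(\lambda+\kappa)\ge k/4,\qquad \gamma\ge\gamma_0>0,\qquad \im\kappa(x,\lambda_0)\ge c .
\]

The unperturbed equation $\eps w_x=U[A]w$ has an exact fundamental matrix
\[
N_\eps e^{-i\Psi\sigma_3/\eps},\qquad \Psi_x=\kappa,\qquad N_\eps=(\det N[A])^{-1/2}N[A]+O(\eps),
\]
holomorphic in $(x,\lambda)$ near $I\times\Omega$. This is the classical complex WKB construction, which goes as follows. By \eqref{frame} and \eqref{frame2}, the leading factor reduces the equation to $\eps y_x=(-i\kappa\sigma_3+O(\eps)\sigma_1)y$. Take a small rhombus with vertices $x_*\pm\ell$ and $x_*\pm i\ell$ that contains $I$ in its interior. Along segments from its lower vertex $\im\Psi$ increases at a uniform rate, and along segments from its upper vertex it decreases. The Volterra equations from these two vertices give solutions $e^{-i\Psi/\eps}(e_1+O(\eps))$ and $e^{i\Psi/\eps}(e_2+O(\eps))$.

Let $[x_-,x_+]\subset I$ have small length $L$. Put $\eta_1=\eta(x_-+L/4)$ and $r=c_1L$. We fix $c_1$ so small that each $\eta\in[\eta_1-r,\eta_1+r]$ equals $\eta(x_\eta)$ for a point with $L/5\le x_\eta-x_-\le L/3$. Let $B(\lambda)$ be the transfer matrix from $x_-$ to $x_+$ for the potential $\psi_0^\eps$. Set
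\[
\tilde B=N_\eps(x_+)^{-1}BN_\eps(x_-),\qquad \nu=\delta/\sqrt\eps .
\]

\begin{lemma}\label{born}
For fixed $L$, uniformly in $x_-$ and in $|\eta-\eta_1|\le r$,
\[
\tilde B_{jl}(i\eta)=\nu^{|j-l|}\big(a_{jl}(\eta)+o(1)\big)e^{i\Phi_{jl}(\eta)/\eps}.
\]
The $a_{jl}$ are smooth with $c\le|a_{jl}|\le C$, and the $\Phi_{jl}$ are smooth and real. The four numbers $\Phi_{jl}'/L$ are bounded by $C$ and differ pairwise by at least $c$. These constants are independent of $L$.
\end{lemma}

\begin{proof}
For $\lambda=i\eta$ the root $\kappa$ is real. Writing $w=N_\eps e^{-i\Psi\sigma_3/\eps}z$ gives $z_x=\cM z$, where
\[
\cM=\frac\delta\eps\,b\cos(kx/\eps)\,e^{i\Psi\sigma_3/\eps}N_\eps^{-1}Q[1]N_\eps e^{-i\Psi\sigma_3/\eps}
\]
is bounded. By Gronwall's inequality, the transfer matrix for $z$ on $[x',x'']$ is
\[
\Id+\int_{x'}^{x''}\cM+O\Big((x''-x')\sup_{x\in[x',x'']}\Big|\int_{x'}^x\cM\Big|\Big).
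\]
The only phases in $\cM$ with a stationary point are $\pm(2\Psi-kx)$, in the off-diagonal entries. That point is $x_\eta$, and it is nondegenerate because $A'\ne0$.

On intervals where $|x-x_\eta|\ge\eps^{1/4}$, integration by parts bounds the integrals of $\cM$ by $C\nu\eps^{1/4}$. On the remaining interval van der Corput's lemma bounds them by $C\nu$. So the whole transfer matrix is $\Id+\int_{x_-}^{x_+}\cM+O(\nu\eps^{1/4})$. Stationary phase now gives the formula. We have $a_{11}=a_{22}=1$, and $a_{12},a_{21}$ are nonzero constant multiples of $b\eta|AA'|^{-1/2}$ at $x_\eta$. The phases are
\[
\Phi_{11}=-\Phi_{22}=-\int_{x_-}^{x_+}\kappa,\qquad \Phi_{12}=-\Phi_{21}=\int_{x_-}^{x_\eta}\kappa-\int_{x_\eta}^{x_+}\kappa-kx_\eta .
\]
Since $\kappa_\eta=-2\eta/k+O(L)$ and $2\kappa(x_\eta)=k$,
\[
\frac{\Phi_{11}'}L=\frac{2\eta}k+O(L),\qquad \frac{\Phi_{12}'}L=\frac{2\eta}k\Big(1-\frac{2(x_\eta-x_-)}L\Big)+O(L).
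\]
The last bracket lies in $[\frac13,\frac35]$, which gives the separation.
\end{proof}

\subsection{The other three sides}
Let $P_\pm(\lambda)$ be the transfer matrices of \eqref{lax}, for the solution $\psi^\eps$, from $(x_\pm,0)$ to $(x_\pm,\tau)$. The transfer matrix along the top side is $B_\tau=P_+BP_-^{-1}$.

\begin{lemma}\label{sides}
Fix $0<T\le d\le1$ and $0<L\le|I|/4$, and suppose that $\bar K_1\le d^2$. For small $\eps$ there are $\tau\in[T/2,T]$ and $[x_-,x_+]\subset I$ of length $L$ such that
\begin{align}
\eps\log\|P_\pm(\lambda)\|&\le\tau\gamma(x_\pm,\lambda)+CTd&&(\lambda\in\Omega),\label{s1}\\
\eps\log\|P_\pm(\lambda_0)\|&\ge\tau\gamma(x_\pm,\lambda_0)-CTd,\label{s2}\\
\eps\log\|B_\tau(\lambda)\|&\le CLd&&(\lambda\in\Omega\cap i\RR).\label{s3}
\end{align}
The constant $C$ is independent of $T$, $d$ and $L$.
\end{lemma}

\begin{proof}
Let $\phi=j_\eps*\psi^\eps$, where $j_\eps$ is a mollifier in $x$ of width $\eps$. Set
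\[
g=\eps+|\psi^\eps-\phi|+|\eps\psi^\eps_x|+|\eps\phi_x|+|\rho^\eps-A^2|+|\eps\phi_t-iA^2\phi| .
\]
The $L^2$ norms of $\psi^\eps-\phi$, $\eps\phi_x$ and $\eps^2\phi_{xx}$ are at most $CK_1^{1/2}$. By \eqref{nls},
\[
\eps\phi_t-iA^2\phi=\tfrac i2\eps^2\phi_{xx}+i\,j_\eps*\big((\rho^\eps-A^2)\psi^\eps\big)+O_{L^2}(\eps).
\]
Hence $\int_Ig\le C(K_1^{1/2}+K_2^{1/2}+\eps)$, and \eqref{K12} gives
\begin{equation}\label{gint}
\int_0^T\!\!\int_Ig\,dx\,dt\le CTd .
\end{equation}

Form $N=N[\phi]$ with $\kappa^2=\lambda^2+A^2$. This matrix is normal, with eigenvalues $1\pm\beta|\phi|$. Both have modulus comparable to $1+|\phi|$, because $|\im\beta|\ge c$. Thus $\|N\|\|N^{-1}\|\le C$, however large $\phi$ is. Also
\[
\|N^{-1}\|\,\big||\phi|^2-A^2\big|\le C\big||\phi|-A\big|\le Cg\quad\text{on }I .
\]
If $w=Ny$ solves \eqref{lax}, then \eqref{frame} gives
\[
\eps y_x=\big(-i\kappa\sigma_3+O(g)\big)y,\qquad \eps y_t=\big(-i\lambda\kappa\sigma_3+\tfrac i2A^2\sigma_3+O(g)\big)y .
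\]
For the second equation we used $\eps N_t-\frac i2A^2[\sigma_3,N]=\beta H[\eps\phi_t-iA^2\phi]$. With $q=\eps\log|y|$ and $s=|y_2|^2/|y|^2$, it follows that
\begin{equation}\label{rates}
q_x=(1-2s)\im\kappa+O(g),\qquad q_t=(1-2s)\gamma+O(g).
\end{equation}
Since $|\phi|\le C\eps^{-1/2}$, we have $q=\eps\log|w|+o(1)$.

Now take $\lambda=\lambda_0$, and take the solution with $y=e_1$ at $t=0$ at the left end of $I$. At $t=0$ we have $g=O(\eps)$. As $\im\kappa\ge c$, the Riccati equation for $y_2/y_1$ then gives $s(x,0)=O(\eps^2)$ on $I$. Let $0\le\chi\in C_c^\infty(I)$ equal $1$ on the middle half $I'$ of $I$. By \eqref{gint} and \eqref{rates}, for $t\le T$,
\[
\int\chi\,\big(q_x(x,t)-q_x(x,0)\big)dx=-\int_0^t\!\!\int\chi'q_t=O(T).
\]
The first equation in \eqref{rates} now gives $\int\chi s\,dx\le C\int_Ig\,dx+CT$. Hence $\int_0^T\int_{I'}s\le CTd$.

Choose $\tau\in[T/2,T]$ with $\int_Ig(x,\tau)\,dx\le Cd$. Averaging over the position of $[x_-,x_+]$ in $I'$, we find one for which
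\[
\int_{x_-}^{x_+}g(x,\tau)\,dx\le CLd,\qquad \int_0^T(g+s)(x_\pm,t)\,dt\le CTd .
\]
Integrating \eqref{rates} for the special solution gives \eqref{s2}. Integrating it for arbitrary solutions gives \eqref{s1} and \eqref{s3}, since $\gamma>0$ on $\Omega$ and $\im\kappa=0$ on $\Omega\cap i\RR$.
\end{proof}

\subsection{Closing the rectangle}
The next lemma finds a real point near which a holomorphic function varies slowly.

\begin{lemma}\label{slow}
Let $F$ be a holomorphic vector function near $|\zeta|\le r$, and let $n\geq1$. Suppose that $\max_{|\zeta|\le r}|F|=1$ and $\max_{|\zeta|\le r/8}|F|\ge e^{-n}$. Then there is $\zeta_*\in[-7r/8,7r/8]$ with $|F(\zeta_*)|\ge e^{-2n}$ and
\[
|F(\zeta)-F(\zeta_*)|\le\frac{32n}r\,|\zeta-\zeta_*|\,|F(\zeta_*)|\qquad\text{for }|\zeta-\zeta_*|\le\frac r{8n}.
\]
\end{lemma}

\begin{proof}
Let $\varphi=2nr^{-2}(\re\zeta^2+2r|\im\zeta|)$. This function is harmonic in each half disc. It is at least $2n$ on $|\zeta|=r$ and at most $17n/32$ on $|\zeta|\le r/8$. So the maximum of $\log|F|-\varphi$ is at least $-49n/32$, and by the maximum principle it is attained at a real interior point $\zeta_*$. Then $0\le\varphi(\zeta_*)\le49n/32$, which gives the first two claims. Since $\varphi$ has Lipschitz constant $8n/r$, we have $|F|\le e|F(\zeta_*)|$ on $|\zeta-\zeta_*|\le r/(8n)$. The Schwarz lemma gives the last claim.
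\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $d=c_0T^{1/3}$ and $L=T^{2/3}$. We choose $c_0$ small, then $T$ small, and then let $\eps\downarrow0$. Constants below are independent of $c_0$ and $T$. Suppose that $\bar K_1\le d^2$ along a subsequence, and apply Lemma \ref{sides}.

Choose a unit row vector $v_+$ and a unit column vector $v_-$ that attain the norms of $P_+(\lambda_0)$ and $P_-(\lambda_0)^{-1}$. Note that $\|P_-^{-1}\|=\|P_-\|$. Define the holomorphic functions of $\lambda$
\[
f^+=e^{i\lambda\kappa(x_+)\tau/\eps}\,v_+P_+N_\eps(x_+),\qquad f^-=e^{i\lambda\kappa(x_-)\tau/\eps}N_\eps(x_-)^{-1}P_-^{-1}v_- .
\]
Let $F$ be the vector with the four components $\nu^{|j-l|}f^+_jf^-_l$. The scalar $f^+\tilde Bf^-$ is $v_+B_\tau v_-$ times the two exponentials. Since $Ld=c_0T$, \eqref{s3} gives
\begin{equation}\label{small}
\eps\log|f^+\tilde Bf^-|\le-\gamma_0T+Cc_0T\le-\gamma_0T/2\qquad\text{on }\Omega\cap i\RR .
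\end{equation}

Let $h(r')=\eps\log\max_{|\lambda-i\eta_1|\le r'}|F|$. We have $\nu|f^+||f^-|\le|F|\le|f^+||f^-|$ and $\eps\log\nu\to0$. Thus \eqref{s1} and \eqref{s2} give
\[
h(3r_0)\le\theta,\qquad h(2r_0)\ge-\theta,\qquad\text{where }\theta=CTd=Cc_0L^2 .
\]
By the three-circles theorem, $h$ is convex in $\log r'$. Its slope for $r'\le2r_0$ is therefore at most $2\theta/\log\frac32\le5\theta$. At the radius $r=c_1L$ this gives
\[
h(r)-h(r/8)\le11\theta,\qquad h(r)\ge-C\theta\log(1/L).
\]
Apply Lemma \ref{slow} to $e^{-h(r)/\eps}F(i\eta_1+i\zeta)$, with $n=11\theta/\eps$. It yields a real $\eta_2$ with $|\eta_2-\eta_1|\le7r/8$ such that $F_*=F(i\eta_2)$ satisfies
\[
\eps\log|F_*|\ge-C\theta\log(1/L),\qquad |F(i\eta_2+i\eps s/L)-F_*|\le Cc_0|F_*|\quad(0\le s\le1).
\]
By Lemma \ref{born}, at $\lambda=i\eta_2+i\eps s/L$,
\[
f^+\tilde Bf^-=\sum_{j,l}z_{jl}e^{is\Phi_{jl}'(\eta_2)/L}+O\big(c_0+o(1)\big)|F_*| ,
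\]
where $z$ is independent of $s$ and $|z|\ge c|F_*|$. The four frequencies are bounded and separated. By linear independence of exponentials and compactness, the sum has modulus at least $c|F_*|$ for some $s\in[0,1]$. For small $c_0$ we conclude that, at this point,
\[
\eps\log|f^+\tilde Bf^-|\ge-CT^{4/3}\log(1/T)-o(1).
\]
This contradicts \eqref{small} when $T$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmU}]
Proposition \ref{key} and \eqref{K12} give $\liminf\bar K_2\ge cT^{2/3}$ for small $T$. With \eqref{base}, this proves \eqref{Ua}. Next subtract the two versions of \eqref{virial}. The kinetic term for $\psi^\eps$ is at least $\frac t2\int_0^{t/2}K_1\ge ct^{8/3}$ for small $\eps$. The one for $\psi$ is $O(t^4)+o(1)$. This proves \eqref{Ub}.

By Lemma \ref{tight}, $\int_{|x|>x_0}x^2\rho^\eps\le Cx_0^{-1/2}$. Take $\chi\in C_c^\infty$ with $0\le\chi\le x^2$ and $\chi=x^2$ on $[-x_0,x_0]$. Then $\liminf\int\chi(\rho^\eps-\rho)\ge ct^{8/3}-Cx_0^{-1/2}$, which is positive for large $x_0$.
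\end{proof}

\section{Stable wavenumbers}
Now let $k>2A_{\max}$. Fix $\lambda_1>0$ with $\lambda_1^2+A_{\max}^2<k^2/4$, and set
\[
\mathcal U=\{|\re\lambda|<\lambda_1,\ |\im\lambda|<A_{\max}+1\},\qquad \Gamma=\partial\mathcal U .
\]
This rectangle contains the segment $[-iA_{\max},iA_{\max}]$, and its closure contains no resonance:
\begin{equation}\label{nonres}
4(\lambda^2+A^2)\ne n^2k^2\qquad(\lambda\in\overline{\mathcal U},\ 0\le A\le A_{\max},\ n\in\mathbb Z\setminus\{0\}).
\end{equation}
Inside $\mathcal U$ we conjugate the perturbed spectral problem to one with an analytic potential. Outside it we estimate the Jost solutions directly. No individual eigenvalue has to be located.

\subsection{Removing the oscillation}
Say that $Y$ \emph{carries} $U_1$ to $U_2$ if
\[
\eps Y_x=U_2Y-YU_1+O(e^{-c/\eps}\langle x\rangle^{-2})\qquad\text{for real }x .
\]
For bounded matrices with bounded inverses, this relation can be composed and inverted.

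\begin{lemma}\label{conj}
There are data $\hat\psi_0$ satisfying the hypotheses of Lemma \ref{wkb}, and a matrix $Y(x,\lambda)=\Id+O(\eps)$, holomorphic in $\lambda$ near $\overline{\mathcal U}$, that carries $U[\hat\psi_0]$ to $U[\psi_0^\eps]$ there. Moreover $Y(\lambda)=\sigma_2\overline{Y(\bar\lambda)}\sigma_2$.
\end{lemma}

\begin{proof}
We combine exponentially accurate averaging, in the spirit of Neishtadt \cite{Ne}, with the dressing idea of \cite{ZS2}. Let $\mathcal A$ be the algebra of matrix functions holomorphic for $x$ in a thin strip $|\im x|<\ell$ and for $\lambda$ in a given domain, with norm $\sup\langle x\rangle^2|f|$.

Let $\chi\in C_c^\infty$ be real, even and equal to $1$ on $[-1,1]$. Let $D$ be the Fourier multiplier $i\eps\xi\chi(\eps\xi/\xi_0)$, acting along horizontal lines. Its convolution kernel shows that $\|D\|_{\mathcal A\to\mathcal A}\le C\xi_0$ for $\eps\le\xi_0$. Moreover,
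\begin{equation}\label{trunc}
|(\eps\partial_x-D)f|\le Ce^{-c/\eps}\langle x\rangle^{-2}\|f\|_{\mathcal A}\qquad\text{on }\RR .
\end{equation}
To see this, write the symbol of $\eps\partial_x-D$ as $\sum_\pm\mu_\pm(\xi)e^{\pm\ell\xi/2}$, with $\mu_\pm$ supported in $\pm\xi\ge\xi_0/\eps$. The symbols $\mu_\pm$ act on $f(\cdot\mp i\ell/2)$. They are exponentially small in $W^{4,1}$, so their kernels are $O(e^{-c/\eps}\langle x\rangle^{-4})$.

We shall twice solve an equation of the form
\begin{equation}\label{fix}
(D+\mathcal L)Z=\cM(\Id+Z)-(\Id+Z)\Delta,\qquad \Delta=\Pi\big(\cM(\Id+Z)\big),\qquad \Pi Z=0 .
\end{equation}
Here $\Pi$ is either the mean over a periodic variable or the diagonal part, so the right side lies in $\ker\Pi$. The operator $\mathcal L$ will have a bounded inverse on $\ker\Pi$, and then so does $D+\mathcal L$ if $\xi_0$ is fixed small. For small $\cM$, the contraction principle gives a unique small solution $(Z,\Delta)$, which is Lipschitz in $\cM$.

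\emph{Averaging.} Write $U=U[A]$, and let $\lambda$ range over a neighborhood of $\overline{\mathcal U}$. Work with absolutely convergent Fourier series in $\theta$ with coefficients in $\mathcal A$. Let $\Pi$ be the mean, $\mathcal L=k\partial_\theta-\ad U$ and $\cM=\delta b\cos\theta\,Q[1]$. The eigenvalues of $\ad U$ are $0$ and $\pm2i\sqrt{\lambda^2+A^2}$. So \eqref{nonres} gives $\|(ink-\ad U)^{-1}\|\le C/|n|$ for $n\neq0$, if the strip is thin. The solution of \eqref{fix} has $Z=O(\eps)$ and $\Delta=\Pi(\cM Z)=O(\eps^2)$. By \eqref{trunc}, $G=\Id+Z|_{\theta=kx/\eps}$ carries $U_{\rm av}=U+\Delta$ to $U[\psi_0^\eps]$.

\emph{Diagonalization.} Let $\lambda$ range over a thin annular neighborhood $\mathcal R$ of $\Gamma$, symmetric about $\RR$. There $\kappa=\lambda\sqrt{1+A^2/\lambda^2}$ is holomorphic and bounded away from zero. Put $N=N[A]$. Let $\Pi$ be the diagonal part and $\mathcal L=i\kappa\ad\sigma_3$. Solve \eqref{fix} with
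\[
\cM_0=-\eps N^{-1}N_x\qquad\text{and with}\qquad \cM_1=\cM_0+N^{-1}(U_{\rm av}-U)N .
\]
Call the solutions $(Z_0,\Delta_0)$ and $(Z_1,\Delta_1)$. Then $N(\Id+Z_j)$ carries $-i\kappa\sigma_3+\Delta_j$ to $U$ for $j=0$, and to $U_{\rm av}$ for $j=1$. Since $\Delta_1-\Delta_0=O(\eps^2)$ in $\mathcal A$, the diagonal matrix $\Xi=\exp\big(\eps^{-1}\int_0^x(\Delta_1-\Delta_0)\big)$ is $\Id+O(\eps)$ on the strip. The matrix
\[
F=N(\Id+Z_1)\,\Xi\,(\Id+Z_0)^{-1}N^{-1}=\Xi+O(\eps\langle x\rangle^{-2})
\]
carries $U$ to $U_{\rm av}$.

\emph{Factorization.} Cauchy integrals split $H^\infty(\mathcal R)$ boundedly into functions that extend inside $\Gamma$ and functions that extend outside and vanish at $\infty$. In such an algebra, matrices near $\Id$ have factors near $\Id$ that depend analytically on the matrix \cite{ClG}. Thus $F=F_{\rm in}F_{\rm out}$, with $F_{\rm out}=\Id+F_1/\lambda+O(\lambda^{-2})$. The factors of $\Xi$ are diagonal. Hence
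\[
\hat\psi_0=A+2i(F_1)_{12}
\]
is holomorphic on the strip and differs from $A$ by $O(\eps\langle x\rangle^{-2})$.

By uniqueness, each step preserves the symmetry $f(x,\lambda)=\sigma_2\overline{f(\bar x,\bar\lambda)}\sigma_2$. So, for real $x$,
\[
U^\sharp:=(\eps\partial_xF_{\rm out}+F_{\rm out}U)F_{\rm out}^{-1}=U+i[\sigma_3,F_1]+O(\lambda^{-1})=U[\hat\psi_0]+O(\lambda^{-1}).
\]
The matrix $U^\flat=F_{\rm in}^{-1}(U_{\rm av}F_{\rm in}-\eps\partial_xF_{\rm in})$ is holomorphic inside $\Gamma$. On $\mathcal R$,
\[
U^\flat-U^\sharp=F_{\rm in}^{-1}(U_{\rm av}F-FU-\eps F_x)F_{\rm out}^{-1}=O(e^{-c/\eps}\langle x\rangle^{-2}).
\]
The inner part of the left side is $U^\flat-U[\hat\psi_0]$, which therefore obeys the same bound. So $F_{\rm in}$ carries $U[\hat\psi_0]$ to $U_{\rm av}$, and we take $Y=GF_{\rm in}$.
\end{proof}

Let $\hat\psi$ be the solution with data $\hat\psi_0$. Hats mark its scattering data, and a superscript $\eps$ marks those of $\psi^\eps$.

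\subsection{Jost solutions outside the rectangle}
Let $\mathcal E=\{\im\lambda\ge0\}\setminus\mathcal U$. Fix $\Lambda_0\ge k$ with $\overline{\mathcal U}\subset\{|\lambda|<\Lambda_0\}$. We treat two potentials $\alpha e^{iS/\eps}$ together. One is $\psi_0^\eps$, with $S=0$. The other is $\hat\psi(\cdot,t)$, written as in Lemma \ref{wkb}, with $t\le T_0$. For small $T_0$ and $\eps$, both satisfy $|S_x|\le\lambda_1$ and $|\alpha|\le A_{\max}+\frac12$.

Put $\mu=\lambda+S_x/2$ and $\kappa=\mu\sqrt{1+|\alpha|^2/\mu^2}$. On $\mathcal E$ we have $\im\kappa\ge0$, and $|\kappa|$ and $|\mu+\kappa|$ are comparable to $|\lambda|$. Form $N=N[\alpha]$ with $\mu$ in place of $\lambda$. By \eqref{frame}, the substitution $w=e^{iS\sigma_3/2\eps}Ny$ gives
\[
y_x=(-i\kappa\sigma_3/\eps+\cM)y,\qquad \cM=-N^{-1}N_x,\qquad \|\cM\|_{L^1}\le C/|\lambda| .
\]
Let $z_-=y_2/y_1$ for $w=w_-$, and $z_+=y_1/y_2$ for $w=w_+$.

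\begin{lemma}\label{outer}
For $\hat\psi$, we have $z_\pm=O(\eps|\lambda|^{-2})$ on $\mathcal E$, uniformly in $x$ and $t$. For $\psi^\eps_0$, the same bound holds where $\lambda\in\Gamma$ or $|\lambda|\ge\Lambda_0$, and $z_\pm=o(1)$ uniformly on $\mathcal E$. Neither $\hat a$ nor $a^\eps$ vanishes on $\mathcal E$. On $\mathcal E\cap\RR$ the reflection coefficients obey the same bounds as $z_-$, and
\begin{equation}\label{Rnorm}
\int_{|\lambda|\ge\lambda_1}|R^\eps|^2\,d\lambda\le C\eps .
\end{equation}
\end{lemma}

\begin{proof}
The function $z=z_-$ vanishes at $-\infty$ and solves
\[
z_x=2i\kappa z/\eps+\cM_{21}+(\cM_{22}-\cM_{11})z-\cM_{12}z^2 .
\]
Since $\im\kappa\ge0$, Duhamel's formula and Gronwall's inequality give $|z|\le C\omega$ whenever
\[
\omega=\sup_x\Big|\int_{-\infty}^x\cM_{21}(x')\exp\Big(\frac{2i}\eps\int_{x'}^x\kappa\Big)dx'\Big|
\]
is small. For $\hat\psi$ we have $\|\cM\|_{W^{1,1}}\le C/|\lambda|$, and one integration by parts gives $\omega\le C\eps|\lambda|^{-2}$.

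For $\psi_0^\eps$, \eqref{frame2} gives $\cM_{21}=\lambda\kappa^{-2}\sum_{|n|\le1}c_n(x)e^{inkx/\eps}$. Here $c_n$, $c_n'$ and $\kappa_x$ are $O(e^{-c|x|})$. Integrate each term by parts against its full phase. This gives the same bound on $\omega$ whenever $|2\kappa\pm k|\ge c|\lambda|$ for all $x$. That condition holds on $\Gamma$, by \eqref{nonres}, and for $|\lambda|\ge\Lambda_0$.

For the remaining $\lambda$, smoothly cut out the set where $|2\kappa\pm k|\le h$. The rest contributes $O(\eps h^{-2})$. On the removed set, $A^2$ lies within $C(h+\eps)$ of $k^2/4-\lambda^2$. The level sets of $A$ have measure zero, so the integral of $e^{-c|x|}$ over the removed set tends to zero with $h+\eps$, uniformly in $\lambda$. Taking $h=\eps^{1/4}$ gives $\omega=o(1)$.

The function $z_+$ is treated in the same way from $+\infty$. As $z_+z_-\ne1$, the Jost solutions are independent, so $a\ne0$. For real $\lambda$ we have $|R|=\lim_{x\to+\infty}|z_-|$.

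Finally, for $\psi_0^\eps$, \eqref{frame2} gives $\int\cM_{11}\,dx=0$. The equation for $y_1$ then shows that
\[
a^\eps=\exp\Big(f(\lambda)-\frac i\eps\int(\kappa-\lambda)\,dx\Big),\qquad f=\int\cM_{12}z_-\,dx .
\]
The function $f$ is continuous on $\mathcal E$, holomorphic in its interior, and $O(\eps)$ on $\Gamma$ and on $|\lambda|=\Lambda_0$. For real $\lambda$, $\re f=-\frac12\log(1+|R^\eps|^2)$. Cauchy's theorem between the two curves bounds the integral of this over $\lambda_1\le|\lambda|\le\Lambda_0$ by $C\eps$. Since $R^\eps=o(1)$, this proves \eqref{Rnorm}.
\end{proof}

From now on $\kappa$, $N$, $\cM$ and $z_\pm$ refer to $\hat\psi$. The matrix
\[
\cN=e^{iS\sigma_3/2\eps}N\begin{pmatrix}1&z_+\\z_-&1\end{pmatrix}
\]
and its inverse are uniformly bounded, and its columns are multiples of $\hat w_-$ and $\hat w_+$. It satisfies $\eps\cN_x=U[\hat\psi]\cN-\cN\cD$, where
\[
\cD=-i\kappa\sigma_3+\eps\operatorname{diag}(\cM_{11}+\cM_{12}z_-,\ \cM_{22}+\cM_{21}z_+).
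\]

\subsection{Comparison at positive times}
\begin{proof}[Proof of Theorem \ref{thmS}]
Let $P^\eps$ and $\hat P$ be the transfer matrices of \eqref{lax} from $(x,0)$ to $(x,t)$ for the two solutions. They are entire in $\lambda$. Define
\[
E=P^\eps Y\hat P^{-1}\quad\text{in }\mathcal U,\qquad E=m^\eps\hat m^{-1}\quad\text{outside }\overline{\mathcal U}\cup\RR .
\]
By Lemma \ref{outer}, $E$ is holomorphic off $\Sigma=\Gamma\cup(\RR\setminus\mathcal U)$ and has continuous boundary values. At infinity $E=\Id+E_1/\lambda+O(\lambda^{-2})$, with $\psi^\eps-\hat\psi=2i(E_1)_{12}$. We estimate the jump $\cJ=E_-^{-1}E_+$, taking the exterior of $\Gamma$ as its plus side.

\emph{The jump on $\Gamma$.} By symmetry we may assume $\im\lambda>0$. At $t=0$, the matrix $X=\cN^{-1}\cJ\cN$ is bounded in $x$, and $\limsup_{x\to+\infty}|X-\Id|\le C\eps$. By Lemma \ref{conj},
\[
\eps X_x=[\cD,X]+O(e^{-c/\eps}\langle x\rangle^{-2})X .
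\]
For $x<x'$, the quantity $\eps^{-1}\re\int_x^{x'}(\cD_{11}-\cD_{22})$ is at least $-C$. It tends to $+\infty$ as $x'\to+\infty$ or $x\to-\infty$. We may therefore integrate $X_{12}$ from $+\infty$ and $X_{21}$ from $-\infty$, with bounded kernels and no boundary terms. Both entries, and the variations of the diagonal entries, are $O(e^{-c/\eps})\sup|X|$. It follows that $X$ is the sum of a diagonal matrix $\Id+O(\eps)$ and a term $O(e^{-c/\eps})$.

On both sides of $\Gamma$ we have $E(t)=P^\eps E(0)\hat P^{-1}$. Hence $\cJ(t)=\hat P\cJ(0)\hat P^{-1}$, in which the unknown matrix $P^\eps$ does not appear. The matrix $\hat P\cN(0)$ is $\cN(t)$ times a diagonal matrix. So the diagonal part of $X$ contributes $\Id+O(\eps)$ to $\cJ(t)$. By \eqref{herm} and the boundedness of $\hat\psi$, we have $\|\hat P^{\pm1}\|\le e^{Ct/\eps}$. So the rest contributes $O(e^{(2Ct-c)/\eps})$. After decreasing $T_0$,
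\[
\cJ=\Id+O(\eps)\quad\text{on }\Gamma,\quad\text{uniformly for }x\in\RR,\ 0\le t\le T_0 .
\]

\emph{The jump on the rays.} By \eqref{jump}, $\cJ=\hat m_+\hat v^{-1}v^\eps\hat m_+^{-1}$. The Jost solutions have unit length for real $\lambda$, so $W=\hat m_+e^{-i\vartheta\sigma_3}$ and its inverse are bounded. Thus
\begin{equation}\label{ray}
\cJ-\Id=W\begin{pmatrix}0&\overline{R^\eps}\\R^\eps&0\end{pmatrix}W^{-1}+O(|R^\eps|^2+|\hat R|).
\end{equation}

By Lemma \ref{outer}, $\|\cJ-\Id\|_{L^\infty(\Sigma)}=o(1)$ and $\|\cJ-\Id\|^2_{L^2(\Sigma)}=O(\eps)$. We now use the standard small-norm argument. The function $E-\Id$ is the Cauchy integral of $E_-(\cJ-\Id)$, and the Cauchy operator is bounded on $L^2(\Sigma)$. Hence $\|E_--\Id\|_{L^2(\Sigma)}=O(\sqrt\eps)$, and
\[
E_1=-\frac1{2\pi i}\int_\Sigma(\cJ-\Id)\,d\lambda+O(\eps).
\]
Up to $O(\eps)$, only the first term of \eqref{ray} contributes, and only on $\lambda_1\le|\lambda|\le\Lambda_0$.

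There $W=\cN\exp(\eps^{-1}\int_0^x\cD)\,W_0$, where $W_0$ is diagonal and independent of $x$, and $W_0^{\pm1}$ are bounded. Dropping $z_\pm$ from $\cN$ and $\cD$ costs $O(\eps)$. Therefore $\psi^\eps-\hat\psi=e^{iS/\eps}(\mathcal F_++\mathcal F_-)+O(\eps)$ uniformly in $x$, where
\[
\mathcal F_\pm(x)=\int_{\lambda_1\le|\lambda|\le\Lambda_0}R_\pm(\lambda)\,s_\pm(x,\lambda)\exp\Big(\pm\frac{2i}\eps\int_0^x\kappa\Big)d\lambda,\qquad |R_\pm|\le C|R^\eps| .
\]
The amplitudes $s_\pm$ are built from $N$ and $\exp\int_0^x\cM_{jj}$. They and their $\lambda$-derivatives are uniformly bounded on a slightly larger set of real $\lambda$, where we cut them off smoothly.

On that set $\kappa_\lambda=\mu/\kappa\ge c$. Let $\mathcal T$ be the operator $R_\pm\mapsto\mathcal F_\pm$. Two integrations by parts in $\lambda$ bound the kernel of $\mathcal T\mathcal T^*$ by $C(1+|x-x'|/\eps)^{-2}$. Schur's test gives $\|\mathcal T\|\le C\sqrt\eps$. By \eqref{Rnorm}, $\|\mathcal F_\pm\|_2\le C\eps$ and $|\mathcal F_\pm|\le C\sqrt\eps$.

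So $\psi^\eps$, like $\hat\psi$, is uniformly bounded in $L^2\cap L^\infty$, and
\[
\big\|\rho^\eps-|\hat\psi|^2\big\|_2\le\big\|(|\psi^\eps|+|\hat\psi|)(|\mathcal F_+|+|\mathcal F_-|+C\eps)\big\|_2\le C\eps .
\]
Lemma \ref{wkb} gives $\||\hat\psi|^2-\rho\|_2\le C\eps$, which completes the proof.
\end{proof}

\section{Discussion}
Theorem \ref{thmU} shows that the sensitivity reported in \cite{LL} survives in the limit and changes the macroscopic density itself. By \eqref{Ub}, the perturbation slows the contraction of the pulse. Reducing $\delta$ to any power of $\eps$ does not help, and the constants in the lower bounds stay the same.

Theorem \ref{thmS} qualifies the interpretation of that experiment. At small times, an $O(\eps)$ error is not peculiar to the soliton ensemble, since a plain cosine of slightly shorter wavelength has it too. What decides the outcome is the location of the resonance $4(\lambda^2+A(x)^2)=k^2$. For $k>2A_{\max}$ it lies on the real axis and produces only radiation. For $k<2A_{\max}$ it reaches the imaginary segment on which the eigenvalues accumulate.

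Several questions remain. We have not treated $k=2A_{\max}$, and we prove nothing about the soliton ensemble itself. The time $T_0$ is not explicit, so the theorems need not cover the particular time slices plotted in \cite{LL}. We do not claim that the exponents in Theorem \ref{thmU} are optimal, and we have not identified the limit of $\rho^\eps$ in the unstable case.

\begin{thebibliography}{99}
\bibitem{BC} R.~Beals and R.~R. Coifman. Scattering and inverse scattering for first order systems. \emph{Comm. Pure Appl. Math.}, 37:39--90, 1984.
\bibitem{Ca} R.~Carles. Geometric optics and instability for semi-classical Schr\"odinger equations. arXiv:math/0505468.
\bibitem{CG} R.~Carles and C.~Gallo. WKB analysis of non-elliptic nonlinear Schr\"odinger equations. arXiv:1811.07597.
\bibitem{ClG} K.~Clancey and I.~Gohberg. \emph{Factorization of Matrix Functions and Singular Integral Operators}. Birkh\"auser, 1981.
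\bibitem{CM} S.~R. Clarke and P.~D. Miller. On the semi-classical limit for the focusing nonlinear Schr\"odinger equation: sensitivity to analytic properties of the initial data. \emph{Proc. R. Soc. Lond. A}, 458:135--156, 2002.
\bibitem{FT} L.~D. Faddeev and L.~A. Takhtajan. \emph{Hamiltonian Methods in the Theory of Solitons}. Springer, 1987.
\bibitem{FHK} S.~Fujii\'e, N.~Hatzizisis, and S.~Kamvissis. Semiclassical WKB problem for the non-self-adjoint Dirac operator. arXiv:2603.09204.
\bibitem{Ge} P.~G\'erard. Remarques sur l'analyse semi-classique de l'\'equation de Schr\"odinger non lin\'eaire. \emph{S\'eminaire EDP 1992--1993}, \'Ecole Polytechnique, 1993.
\bibitem{Gr} E.~Grenier. Semiclassical limit of the nonlinear Schr\"odinger equation in small time. \emph{Proc. Amer. Math. Soc.}, 126:523--530, 1998.
\bibitem{GS} P.~G. Grinevich and P.~M. Santini. The finite gap method and the periodic NLS Cauchy problem of the anomalous waves, for a finite number of unstable modes. arXiv:1810.09247.
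\bibitem{KMM} S.~Kamvissis, K.~D. T.-R. McLaughlin, and P.~D. Miller. \emph{Semiclassical Soliton Ensembles for the Focusing Nonlinear Schr\"odinger Equation}. Princeton University Press, 2003.
\bibitem{KLL} Y.~Kim, L.~Lee, and G.~D. Lyng. The WKB approximation of semiclassical eigenvalues of the Zakharov--Shabat problem. arXiv:1310.4145.
\bibitem{LL} L.~Lee and G.~D. Lyng. A second look at the Gaussian semiclassical soliton ensemble for the focusing nonlinear Schr\"odinger equation. arXiv:1211.1988.
\bibitem{LLV} L.~Lee, G.~Lyng, and I.~Vankova. The Gaussian semiclassical soliton ensemble and numerical methods for the focusing nonlinear Schr\"odinger equation. \emph{Physica D}, 241:1767--1781, 2012.
\bibitem{LT} Y.~Lu and B.~Texier. A stability criterion for high-frequency oscillations. arXiv:1307.4196.
\bibitem{Me} G.~M\'etivier. Remarks on the well-posedness of the nonlinear Cauchy problem. \emph{Contemp. Math.}, 368:337--356, 2005.
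\bibitem{Ne} A.~I. Neishtadt. The separation of motions in systems with rapidly rotating phase. \emph{J. Appl. Math. Mech.}, 48:133--139, 1984.
\bibitem{Ni} T.~Nishida. A note on a theorem of Nirenberg. \emph{J. Differential Geom.}, 12:629--633, 1977.
\bibitem{Th} L.~Thomann. Instabilities for supercritical Schr\"odinger equations in analytic manifolds. arXiv:0707.1785.
\bibitem{ZS} V.~E. Zakharov and A.~B. Shabat. Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media. \emph{Sov. Phys. JETP}, 34:62--69, 1972.
\bibitem{ZS2} V.~E. Zakharov and A.~B. Shabat. Integration of nonlinear equations of mathematical physics by the method of inverse scattering. II. \emph{Funct. Anal. Appl.}, 13:166--174, 1979.
\end{thebibliography}
\end{document}
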